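\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal E}
\newcommand{\CD}{{\sf CD}_{2\not\sim}}
\newcommand{\alt}[1]{{\sf A}_{#1}}
\newcommand{\sy}[1]{{\sf S}_{#1}}
\newcommand{\mat}[1]{{\sf M}_{#1}}
\newcommand{\psl}[2]{{\sf PSL}_{#1}(#2)}
\newcommand{\agl}{{\sf AGL}_3(2)}
\newcommand{\aut}{{\sf Aut}\,}
\newcommand{\sym}{{\sf Sym}\,}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Ind}{\operatorname{Ind}}
\renewcommand{\wr}{\,\textsf{wr}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Automorphism groups of innately transitive graphs]
{Cartesian decompositions and the full automorphism groups of
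innately transitive $2$-arc-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ act $2$-arc-transitively on a finite connected graph $\Gamma$, with a
non-abelian, vertex-transitive, minimal normal subgroup $M$. Outside one class of
locally projective graphs, we prove that either $M$ is normal in the full
automorphism group of $\Gamma$, or $M$ is simple and its normal closure is
quasisimple. With no restriction on the local action, we also prove that there are
only two such graphs for which $M$ is non-regular and $G$ lies in a wreath product
in product action. This solves a problem of Li, Praeger and Schneider. The solution
rests on a structure theorem for the Cartesian decompositions in $\CD(G)$.
\end{abstract}

\maketitle

\section{Introduction}

A transitive minimal normal subgroup of a permutation group is called a
{\em plinth}, and a group that has a plinth is {\em innately transitive}~\cite{bp}.
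Every finite quasiprimitive group is of this kind.

Praeger and Schneider~\cite{three} studied the inclusions of innately transitive
groups into wreath products in product action. Their motive was the problem of
finding the full automorphism group of a combinatorial structure from a known
subgroup, where an unnoticed Cartesian decomposition is a main obstacle. The
standard instance of this problem concerns $2$-arc-transitive graphs, because each
finite, connected, non-bipartite one is a cover of a graph with a quasiprimitive
$2$-arc-transitive group~\cite{quasi}. This paper treats that instance.

Let $G$ be quasiprimitive and $2$-arc-transitive on $\Gamma$. The question of how
$\aut\Gamma$ is related to $G$ was raised by Praeger; see~\cite{survey,icm}.
Baddeley~\cite{bad} and Li~\cite{li} showed that $\aut\Gamma$ need not be
quasiprimitive. For almost simple $G$, Fang, Havas and Praeger~\cite{fhp} obtained a
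reduction which leaves the possibility that the socle acts non-trivially on an
intransitive abelian normal subgroup of an overgroup. Cayley graphs of prime valency
on characteristically simple groups are studied in~\cite{dly}.

The invariant Cartesian decompositions of these graphs were investigated by Li,
Praeger and Schneider~\cite{lps16}. For non-regular plinths they found two examples
and showed that any other involves the class $\CD(G)$. They posed the existence of
such an example as a problem. This is the one class for which~\cite{three} gives no
description of the point stabiliser.

Let $G$ be innately transitive with a non-abelian plinth $M$. We establish three
properties.

{\bf [1] (Stabiliser Property)}
If $\E\in\CD(G)$, then, below a soluble quotient, $M_\omega$ is built from direct
products indexed by $\E$. Its abelian chief factors add up to a virtual
$G_\omega$-module that is induced from the stabiliser of a partition in $\E$
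(Theorem~\ref{stab}).

{\bf [2] (Inclusion Property)}
If $M$ is non-regular and $G$ is $2$-arc-transitive on a connected graph, then $G$
lies in no wreath product in product action, apart from the two known examples
(Theorem~\ref{incl}).

{\bf [3] (Normality Property)}
If $G$ is $2$-arc-transitive on a connected graph $\Gamma$, and $\aut\Gamma$ is not
strongly projective, then either $M$ is normal in $\aut\Gamma$, or $M$ is simple and
its normal closure is quasisimple (Theorem~\ref{normal}).

The term `strongly projective' is defined in Section~\ref{local}. It requires, in
particular, that the valency is $(q^r-1)/(q-1)$ for a prime power $q$ and some
$r\geq3$, and that a vertex stabiliser induces a projective group on the neighbours.
We do not settle~[3] in that case. In all other cases, if $M$ is not simple, then
$\aut\Gamma$ lies in the normaliser of $M$ in the symmetric group. The graphs with
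abelian plinth were classified in~\cite{ip}.

Sections~\ref{cart}--\ref{local} contain background material and lemmas, and the three
properties are proved in Sections~\ref{sstab}--\ref{snormal}. Several results that we
quote depend on the classification of finite simple groups.

All groups and graphs are finite, and permutations act on the right. We write $[X:K]$
for the set of right cosets of $K$ in $X$, and $X^\infty$ for the last term of the
derived series of $X$. The O'Nan--Scott types are named HA, HS, HC, AS, SD, CD, TW and
PA, as in~\cite{survey}.

\section{Cartesian decompositions and oriented systems}\label{cart}

A set $\E=\{\Delta_j\mid j\in J\}$ of proper partitions of $\Omega$ is a
{\em Cartesian decomposition} if the natural map $\Omega\to\prod_j\Delta_j$ is a
bijection. Let $G\leq\sym\Omega$ have a plinth $M=\prod_{i\in I}T_i$, with the $T_i$
non-abelian and simple, and suppose that $G$ permutes $\E$ transitively. Then $M$
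preserves each $\Delta_j$; see~\cite[Section~2]{three}. Fix $\omega\in\Omega$, let
$K_j$ be the stabiliser in $M$ of the block of $\Delta_j$ that contains $\omega$, and
let $\sigma_i$ denote the projection onto the $i$-th factor.

By definition, $\E\in\CD(G)$ if, for each $i$, exactly two of the groups
$\sigma_i(K_j)$ are proper in $T_i$, and these two are not conjugate under
$G_\omega$. In that case the two indices $j$ can be named $\beta(i)$ and
$\varepsilon(i)$ so that the maps $\beta,\varepsilon\colon I\to J$ commute with
$G_\omega$~\cite[Theorem~6.1]{three}. For every other $j$ we have $T_i\leq K_j$,
by~\cite[Lemma~4.2]{transcs} and~\cite[Theorem~2.2(b)]{three}. We shall argue by
induction, and so we allow the factors to be arbitrary groups.

An {\em $H$-group} is a group on which a group $H$ acts by automorphisms.

\begin{definition}
Let $H$ act on a set $I$ and act transitively on a set $J$. Let
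$\beta,\varepsilon\colon I\to J$ be $H$-equivariant maps with
$\beta(i)\neq\varepsilon(i)$ for all $i$; we call $\beta(i)$ and $\varepsilon(i)$ the
{\em ends} of $i$. An {\em oriented system} is an $H$-group $X=\prod_{i\in I}X_i$
together with subgroups $K_j$, for $j\in J$, such that
\begin{enumerate}
\item[(i)] $X_i^h=X_{ih}$ and $K_j^h=K_{jh}$ for all $h\in H$;
\item[(ii)] $X_i\leq K_j$ whenever $j$ is not an end of $i$;
\item[(iii)] $X$ is transitive on $\prod_j[X:K_j]$.
\end{enumerate}
The {\em stabiliser} of the system is $\bigcap_jK_j$. The system is {\em reduced} if
$\sigma_i(K_j)=X_i$ and $K_j\cap X_i=1$ whenever $j$ is an end of $i$.
\end{definition}

Thus each $\E\in\CD(G)$ gives an oriented system with $H=G_\omega$, $X=M$, and
stabiliser $M_\omega$.

\section{Toolbox}\label{tools}

For a prime $p$, let $R_p(H)$ be the Grothendieck group of finite
$\mathbb F_pH$-modules. For an $H$-group $X$, let $[X]_p\in R_p(H)$ be the sum of those
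factors of an $H$-composition series of $X$ that are $p$-groups. This is well defined
by the Jordan--H\"older Theorem, and $[X]_p=[N]_p+[X/N]_p$ for each $H$-invariant
normal subgroup $N$.

Let $H$ be transitive on $J$ with point stabiliser $H_1$. We say that an $H$-group $Y$
is {\em induced} if $Y=\prod_{j\in J}Y_j$ is a direct product with $Y_j^h=Y_{jh}$ for all
$h\in H$. Inducing an $H_1$-composition series of $Y_1$ then shows that
$[Y]_p=\Ind_{H_1}^H[Y_1]_p$.

\begin{lemma}\label{add}
Let $D$ be a soluble $H$-group, and let $B$ and $X$ be $H$-invariant subgroups with
$D=BX$. Then $[D]_p-[B]_p=[X]_p-[X\cap B]_p$ for every prime $p$.
\end{lemma}

\begin{proof}
First suppose that $X\rtimes H$ acts by affine maps on a vector space $V$ over a prime
field $\mathbb F_q$, with $X$ soluble and transitive and with $H$ fixing $0$. We claim
that
\begin{equation}\label{affine}
[X]_p-[X_0]_p=[V]_p.
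\end{equation}
If the linear parts preserve a subspace $0<V_1<V$, apply induction to $X$ acting on
$V/V_1$ and to the setwise stabiliser of $V_1$ acting on $V_1$. Otherwise the linear
parts form an irreducible group, and we may assume that $X$ is faithful and $V\neq0$.
A minimal $H$-invariant normal subgroup of $X$ is elementary abelian, and its orbits
have equal length, so it is a $q$-group. By irreducibility it consists of translations,
and it contains all of them. This gives~\eqref{affine}.

Now use induction on $|D:B|$, which we may assume exceeds $1$. If there is an
$H$-invariant subgroup $B<B_1<D$, add the equations for $D=B_1X$ and
$B_1=B(B_1\cap X)$. If there is none, then $D\rtimes H$ is primitive on $[D:B]$.
Factoring out the core of $B$ in $D$ changes neither side of the required equation.
After doing so we have $D=V\rtimes B$ with $V$ elementary abelian and $H$-invariant,
and the action is affine. Both sides then equal $[V]_p$, by~\eqref{affine}.
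\end{proof}

\begin{lemma}[Guralnick--Navarro {\cite[Theorem~B]{gn}}]\label{coset}
If $S$ is a normal subgroup of a group, and some coset of $S$ lies in a single
conjugacy class, then $S$ is soluble.
\end{lemma}

The next lemma is read off from the maximal factorisations of the almost simple
groups~\cite{lps90}, together with the classification in~\cite{lx} of the
factorisations in which one factor has at least two non-abelian composition factors.

\begin{lemma}\label{fact}
Let $X=YB$ be almost simple with socle $S$, where $Y$ and $B$ are core-free. Suppose that
$Y$ is maximal in $X$ and has a non-abelian, non-simple, minimal normal subgroup. Then
$(S,B^\infty)$ is one of
\begin{gather*}
(\alt n,\alt{n-1}),\quad(\alt{10},\psl28),\quad
({\sf Sp}_{4a}(2^f),\Omega^-_{4a}(2^f)),\\
({\sf Sp}_4(2^f),{\sf Sz}(2^f)),\quad
({\sf P}\Omega_8^+(q),{\sf Sp}_6(q))\ \mbox{with }q\in\{2,4\}.
\end{gather*}
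In particular, for a given $S$ there are at most two isomorphism types for $B^\infty$,
and $B^\infty\neq1$.
\end{lemma}

We also need two consequences of the classification of $2$-transitive groups.
For~(a) see~\cite{lps87,incl}. Part~(b) follows by inspecting Hering's
list~\cite[Appendix~1]{liebeck}.

\begin{lemma}\label{twotr}
\begin{enumerate}
\item[(a)] If $P\leq L$ are $2$-transitive groups of degree $d$ with
$\soc L\not\leq P$, then $(P,L)$ appears in Table~\ref{pairs}.
\item[(b)] If a subgroup of ${\sf GL}_e(p)$ is transitive on the non-zero vectors, then
each of its chief factors of $p$-power order has order $p$.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
$$
\begin{array}{|c|c|c|c|c|}
\hline
&d&P&L&|L:P|\\
\hline
1&\geq5&P\not\geq\alt d&\alt d,\ \sy d&\\
2&11,\ 12&\psl2{11}&\mat{11}&12\\
3&12&\psl2{11},\ \mat{11}&\mat{12}&144,\ 12\\
4&24&\psl2{23}&\mat{24}&40320\\
5&28&{\sf P\Gamma L}_2(8),\ {\sf PSU}_3(3),\ {\sf P\Gamma U}_3(3)&{\sf Sp}_6(2)&960,\ 240,\ 120\\
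6&15&\alt7&\psl42\cong\alt8&8\\
7&8&\psl27&\agl&8\\
\hline
\end{array}
$$
\caption{Inclusions of $2$-transitive groups with different socles}\label{pairs}
\end{table}

For $d\geq8$ there is a prime $s$ with $d/2<s\leq d-3$, which we call a
{\em Jordan prime}. By Jordan's theorems, a primitive group of degree $d$ that does not
contain $\alt d$ has no $3$-cycle and has order prime to $s$.

\section{The local structure of $2$-arc-transitive graphs}\label{local}

In this section $\Gamma$ is a connected graph of valency $d\geq3$, $(u,v,w)$ is a
$2$-arc, and $X\leq\aut\Gamma$ is transitive on $2$-arcs. Equivalently, $X$ is transitive
on vertices and its {\em local group} $L=X_v^{\Gamma(v)}$ is $2$-transitive. We write
$X_v^{[1]}$ for the kernel of $X_v$ on $\Gamma(v)$, and
$X_{uv}^{[1]}=X_u^{[1]}\cap X_v^{[1]}$.

If $N$ is normalised by a vertex-transitive group and $N_v^{\Gamma(v)}=1$, then $N_v=1$
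by connectivity. Hence, if $N\unlhd X$ and $N_v\neq1$, then
$N_v^{\Gamma(v)}\geq\soc L$.

\begin{theorem}[Praeger~\cite{quasi}]\label{praeger}
Suppose that $\Gamma$ is not bipartite.
\begin{enumerate}
\item[(a)] An intransitive normal subgroup $N$ of $X$ is semiregular, $\Gamma$ is a cover
of the quotient graph $\Gamma_N$, and $X/N$ is faithful and $2$-arc-transitive on
$\Gamma_N$.
\item[(b)] If $X$ is quasiprimitive, then its type is not {\rm HS}, {\rm HC}, {\rm SD} or
{\rm CD}.
\end{enumerate}
\end{theorem}

Passing to $\Gamma_N$ changes neither $L$ nor $X_{uv}^{[1]}$.

\begin{theorem}[Weiss~\cite{weiss1,weiss2}; see also~\cite{ds}]\label{weiss}
Suppose that $X_{uv}^{[1]}\neq1$. Then $X_{uv}^{[1]}$ is a $p$-group for some prime $p$, and
$L$ has a normal subgroup $\psl rq$ acting on its $d=(q^r-1)/(q-1)$ projective points,
where $q$ is a power of $p$.

If $r=2$, then $X$ is $4$-arc-transitive, and $(X_u,X_v,X_{uv})$ is the amalgam of two
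maximal parabolic subgroups over a Borel subgroup in $\psl3q$, in ${\sf Sp}_4(q)$ with
$p=2$, or in ${\sf G}_2(q)$ with $p=3$, possibly extended by diagonal and field
automorphisms.
\end{theorem}

\begin{definition}
The group $X$ is {\em strongly projective} if $X_{uv}^{[1]}\neq1$ and $r\geq3$ in
Theorem~\ref{weiss}.
\end{definition}

By Theorem~\ref{weiss} and Lemma~\ref{twotr}(a), if $X$ is not strongly projective, then
neither is any $2$-arc-transitive subgroup of $X$.

The following description of $X_v$ is standard.

\begin{lemma}\label{kernel}
Suppose that $X_{uv}^{[1]}=1$, and put $K=X_v^{[1]}$. Then $K$ acts faithfully on
$\Gamma(u)$ as a normal subgroup of $X_{uv}^{\Gamma(u)}$. Moreover, $X_v$ has a normal
subgroup $U$ that centralises $K$ and induces $\soc L$ on $\Gamma(v)$. If $\soc L$ is
non-abelian then $U$ is quasisimple, and if $\soc L$ is a $p$-group then
$U=O_p(X_v)\cong\soc L$.
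\end{lemma}

\begin{proof}
The first assertion is clear, and so is the rest when $K=1$. Let $K\neq1$. The normal
subgroups $K$ and $X_u^{[1]}$ of $X_{uv}$ intersect trivially, and so they commute. Thus
$C_{X_v}(K)$ acts non-trivially on $\Gamma(v)$, and its image contains $\soc L$. The
preimage $U_0$ of $\soc L$ in $C_{X_v}(K)$ is a central extension of $\soc L$ by $Z(K)$.
If $\soc L$ is non-abelian, take $U=U_0'$. If $\soc L$ is a $p$-group, then
$X_{uv}^{\Gamma(u)}$ is an irreducible linear group over $\mathbb F_p$. Hence $O_p(K)=1$,
and we take $U=O_p(U_0)$.
\end{proof}

\begin{lemma}\label{common}
Suppose that $X$ is not strongly projective. Then $X_v$ has a normal subgroup $U\neq1$
that lies in every $2$-arc-transitive subgroup $Y\leq X$ with
$Y_v^{\Gamma(v)}\geq\soc L$. If $X_{uv}^{[1]}=1$, we may take the group $U$ of
Lemma~\ref{kernel}.
\end{lemma}

\begin{proof}
Suppose first that $X_{uv}^{[1]}=1$. If $\soc L$ is non-abelian, then it is a composition
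factor of $Y_v$. As $L/\soc L$ is soluble, the non-abelian composition factors of $X_v/U$
come from $K$, and they are smaller than $\soc L$. Hence $Y\cap U$ involves $\soc L$, and so
$U\leq Y$.

If $\soc L$ is a $p$-group, then Lemma~\ref{kernel} applied to $Y$ shows that $O_p(Y_v)$ is
a subgroup of $U\times K$ of order $d$. Its projection to $K$ induces on $\Gamma(u)$ a
linear $p$-group that is normalised by the irreducible group $Y_{uv}^{\Gamma(u)}$. This
projection is therefore trivial, and $U=O_p(Y_v)$.

Now suppose that $X_{uv}^{[1]}\neq1$, so that $r=2$ in Theorem~\ref{weiss}. Put
$Q_v=O_p(X_v)$ and $S=Q_uQ_v$, and let $R_v$ be the normal closure of $S$ in $X_v$. Put
$Z_v=Z(Q_v)$ and $C_v=C_{Z_v}(R_v)$, and use the same notation at $u$. The parabolic
subgroups in question have the following properties:
\begin{itemize}
\item $S$ is the unipotent radical of the Borel subgroup, $R_v/Q_v\cong{\sf SL}_2(q)$, and
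$X_v^{[1]}/Q_v$ is a $p'$-group;
\item $Z_v/C_v$ is a natural ${\sf SL}_2(q)$-module, $C_u\leq Z_v$, and $C_u\cap C_v=1$;
\item $Q_v=Z_v$, except for ${\sf G}_2(q)$, where $Q_v/Z_v$ is a natural module and
$Q_v'=C_v\neq1$.
\end{itemize}

We take $U=[Z_v,R_v]$. The local group of $Y$ contains $\psl2q$; for $q\leq3$ this follows
from $2$-transitivity. As $S$ is the normal Sylow $p$-subgroup of $SX_v^{[1]}$, we obtain
$S=(Y\cap S)Q_v$, and hence $R_v\leq Y_vQ_v$. If $Y\cap Z_v\not\leq C_v$, then
$Z_v=(Y\cap Z_v)C_v$, and so $U=[Y\cap Z_v,R_v]\leq Y$.

Assume therefore that $Y\cap Z_v\leq C_v$. If $Y\cap Q_v\not\leq Z_v$, then $Y\cap Q_v$ covers
$Q_v/Z_v$ and contains $Q_v'=C_v$. By symmetry $1\neq C_u\leq Y\cap Z_v$, which is
impossible. Thus $Y\cap Q_v\leq C_v$, and by symmetry $Y\cap Q_u\cap Q_v=1$.

The group $Y\cap S$ lies in neither $Q_u$ nor $Q_v$, so it contains an element $x$ outside
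both. This is a regular unipotent element, and $x^p\in Y\cap Q_u\cap Q_v=1$. Regular
unipotent elements have order $p^2$ in $\psl3{2^f}$, ${\sf Sp}_4(2^f)$ and
${\sf G}_2(3^f)$. Hence the amalgam is that of $\psl3q$ with $q$ odd. Here $C_v=1$, and so
$Y\cap Q_v=1$. The element $z\in Y_v$ that maps to the central involution of $R_v/Q_v$ is
then central in $Y_v$. However, $z$ fixes $u$ and inverts $Q_v$, so it inverts the
permutation of order $p$ that $x$ induces on $\Gamma(u)$. This is a contradiction.
\end{proof}

\section{Cartesian decompositions in $\CD(G)$}\label{sstab}

In this section $G$ is innately transitive on $\Omega$ with a non-abelian plinth $M$, and
$\E\in\CD(G)$. Put $\ell=|\E|$ and $H=G_\omega$, and let $H_1$ be the stabiliser in $H$ of
one partition in $\E$. The word `induced' refers to the action of $H$ on $\E$.

\begin{theorem}[Stabiliser Property]\label{stab}
The following hold.
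\begin{enumerate}
\item[(a)] There are $H$-invariant normal subgroups $1=Y_0\leq\cdots\leq Y_t$ of $M_\omega$
such that each $Y_a/Y_{a-1}$ is induced and $M_\omega/Y_t$ is soluble. In particular, $\ell$
divides the multiplicity of every non-abelian composition factor of $M_\omega$.
\item[(b)] For every prime $p$ we have $[M_\omega]_p\in\Ind_{H_1}^HR_p(H_1)$.
\end{enumerate}
\end{theorem}

The key step is the next proposition. Its use of a cycle is modelled on the arguments for
products of strips in~\cite[Lemma~2.2]{badp} and~\cite{uniform}.

\begin{proposition}\label{soluble}
In a reduced oriented system, the group $X$ is soluble.
\end{proposition}

\begin{proof}
Suppose not. Then $X$ has a quotient $L$ with a unique minimal normal subgroup $S$, and with
$S$ non-abelian. Since $S$ is perfect, taking iterated commutators gives the following.
\begin{itemize}
\item[$(*)$] If $\varphi$ is an epimorphism from a group onto $L$, and $N_1,\ldots,N_a$ are
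normal subgroups not contained in $\ker\varphi$, then
$\varphi(N_1\cap\cdots\cap N_a)\geq S$.
\end{itemize}
Let $\mathcal N$ be the set of normal subgroups $N$ of $X$ with $X/N\cong L$. By $(*)$, each
$N\in\mathcal N$ contains all the factors $X_i$ except one, whose index we call $i(N)$.

Let $j$ be an end of $i=i(N)$. As $\sigma_i(K_j)=X_i$, we have $K_jN=X$. The kernels of the
projections $K_j\to X_{i'}$, for $i'\neq i$, intersect in $K_j\cap X_i=1$. By $(*)$, one of
these kernels lies in $N$. As the corresponding projection is onto, there is
$N'\in\mathcal N$ with $i(N')=i'\neq i$ and $K_j\cap N'=K_j\cap N$. Moreover $j$ is an end of
$i'$, since otherwise $X_{i'}\leq K_j\cap N\leq N'$.

Form a multigraph with edge set $\mathcal N$, in which the edge $N$ joins the two vertices
$(j,K_j\cap N)$, where $j$ is an end of $i(N)$. It has no loops, and we have just seen that
every vertex lies on at least two edges. So it has a cycle, with distinct edges
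$N_1,\ldots,N_c$ where $c\geq2$. Put $N_{c+1}=N_1$, and let $j_a$ be the first coordinate of
the vertex between $N_a$ and $N_{a+1}$. Note that $j_c\neq j_1$.

Choose an epimorphism $\varphi_1\colon X\to L$ with kernel $N_1$. For $a=1,\ldots,c$, let
$\varphi_{a+1}\colon X\to L$ be the epimorphism with kernel $N_{a+1}$ that agrees with
$\varphi_a$ on $K_{j_a}$. Then $\varphi_{c+1}(x)=\varphi_1(x)^\alpha$ for some
$\alpha\in\aut L$. For a family $(x_j)_{j\in J}$ of elements of $X$, consider
$$
\pi=\prod_{a=1}^c\varphi_a(x_{j_a})^{-1}\varphi_{a+1}(x_{j_a}).
$$
This element depends only on the cosets $K_jx_j$. By transitivity we can replace all the
$x_j$ by a single element $x$. Hence $\pi=y^{-1}y^\alpha$, where $y=\varphi_1(x)$.

Let $s\in S$. By $(*)$ there is $z\in N_2\cap\cdots\cap N_c$ with $\varphi_1(z)=s^{-1}$. Take
$x_{j_1}=z$, and $x_j=1$ for $j\neq j_1$. Since $j_c\neq j_1$, this gives $\pi=s$. Thus, in
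$L\rtimes\langle\alpha\rangle$, every element $s\alpha^{-1}$ with $s\in S$ has the form
$y^{-1}\alpha^{-1}y$. This contradicts Lemma~\ref{coset}.
\end{proof}

\subsection{Proof of Theorem~\ref{stab}}
We prove both assertions for the stabiliser $Y$ of an arbitrary oriented system, by
induction on $|X|$.

Suppose first that some $\sigma_i(K_j)$ is proper in $X_i$. As in~\cite[Section~6]{three},
put $\overline K_j=\prod_i\sigma_i(K_j)$, and let
$$
X^*=\bigcap_j\overline K_j=
\prod_i\bigl(\sigma_i(K_{\beta(i)})\cap\sigma_i(K_{\varepsilon(i)})\bigr).
$$
The subset $\prod_j[\overline K_j:K_j]$ is a block for $X$ with stabiliser $X^*$, so $X^*$ is
transitive on it. Hence $X^*$ and the groups $K_j\cap X^*$ form a smaller oriented system with
stabiliser $Y$, and induction applies.

We may now assume that all projections are onto. Then $Z_i=K_{\beta(i)}\cap X_i$ is normal
in $X$. Suppose that the $H$-invariant group $Z=\prod_iZ_i$ is non-trivial. Put
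$Z^{(j)}=\prod_{\varepsilon(i)=j}Z_i$, so that $Z=\prod_jZ^{(j)}$ and $Z^{(j)}\leq K_{j'}$
whenever $j'\neq j$. It follows that
$$
Y\cap Z=\prod_j(K_j\cap Z^{(j)}),
$$
which is induced. It also follows that $Z$ is transitive on the block $\prod_j[K_jZ:K_j]$,
and therefore $\bigcap_jK_jZ=YZ$. Thus $X/Z$ and the groups $K_jZ/Z$ form a smaller oriented
system whose stabiliser is isomorphic to $Y/(Y\cap Z)$. Induction gives both assertions for
$Y$. The same argument applies with $\beta$ and $\varepsilon$ interchanged.

In the remaining case the system is reduced. By Proposition~\ref{soluble}, $X$ is soluble,
and so~(a) holds with $t=0$. Let $D$ be the direct power $X^J$, on which $H$ acts through both
$X$ and $J$. Let $B=\prod_jK_j\leq D$, and embed $X$ diagonally in $D$. Transitivity says that
$D=BX$, and $X\cap B=Y$. Lemma~\ref{add} gives
$$
[Y]_p=[X]_p+[B]_p-[D]_p.
$$
The groups $B$ and $D$ are induced. So is $X$, as we see by grouping its factors according to
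$\beta(i)$. This proves~(b).\hfill$\Box$

\section{Cartesian decompositions of $2$-arc-transitive graphs}\label{sincl}

In this section $G$ is innately transitive on the vertices of a connected graph $\Gamma$ and
transitive on its $2$-arcs, and the plinth $M$ is not regular.

\begin{theorem}[Inclusion Property]\label{incl}
Suppose that $G\leq\sym\Delta\wr\sy\ell$ in product action, with $|\Delta|\geq2$ and
$\ell\geq2$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $M\cong\alt6$, and $\Gamma$ is Sylvester's graph, with $6^2$ vertices and
valency~$5$.
\item[(b)] $M\cong{\sf Sp}_4(4)$, and $\Gamma$ is the graph with $120^2$ vertices and
valency~$17$ constructed in~\cite{lps16}.
\end{enumerate}
In particular, if $G$ is quasiprimitive of type {\rm PA}, then there is no such inclusion.
\end{theorem}

\subsection{Proof of Theorem~\ref{incl}}
By~\cite[Theorem~1.1]{lps16}, either (a) or (b) holds, or $M$ is non-abelian and the natural
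Cartesian decomposition $\E$ of $\Delta^\ell$ belongs to $\CD(G)$. Assume the latter. Put
$H=G_v$ and $L=G_v^{\Gamma(v)}$. Since $M_v\neq1$, we have $M_v^{\Gamma(v)}\geq\soc L$.

Suppose that $\soc L$ is non-abelian. By Theorem~\ref{weiss}, $G_{uv}^{[1]}$ is nilpotent, and
$G_v^{[1]}/G_{uv}^{[1]}$ embeds in a point stabiliser of $L$. So $\soc L$ occurs exactly once
as a composition factor of $M_v$. This contradicts Theorem~\ref{stab}(a).

Hence $V=\soc L$ is elementary abelian, of order $p^e$ say, and $H$ is transitive on its
non-zero vectors. We claim that $G_{uv}^{[1]}$ is a $p'$-group and that
\begin{equation}\label{class}
[M_v]_p=[V]_p+(\mbox{a sum of one-dimensional modules}).
\end{equation}
The chief $p$-factors of $L/V$ have order $p$, by Lemma~\ref{twotr}(b). If $G_{uv}^{[1]}=1$,
then Lemma~\ref{kernel} gives $H=UG_{uv}$ with $U$ centralising $G_v^{[1]}$. The $H$-chief
factors of $G_v^{[1]}$ are then chief factors of $G_{uv}^{\Gamma(u)}$, and
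Lemma~\ref{twotr}(b) applies again. If $G_{uv}^{[1]}\neq1$, then Theorem~\ref{weiss} shows that
either $p^e=3$ and $G_{uv}^{[1]}$ is a $2$-group, or $p^e=4$ and it is a $3$-group. In both
cases $p^2$ does not divide $|G_v^{[1]}|$. The claim follows.

Let $D$ be the kernel of the action of $H$ on $\E$, so that $M_v\leq D$. Being transitive on
the non-zero vectors, $H$ preserves no proper direct decomposition of $V$. By Clifford's
Theorem, $V$ is a sum of $m$ copies of an irreducible $D$-module $V_0$, whose isomorphism type
is $H$-invariant. By Theorem~\ref{stab}(b), the restriction of $[M_v]_p$ to $D$ is a sum of
$\ell$ conjugates of one virtual module. So $\ell$ divides the multiplicity of $V_0$ in this
restriction.

That multiplicity is $m$. If $\dim V_0>1$, this follows from~\eqref{class}. If $\dim V_0=1$,
then $M_v$ acts on $V$ by scalars, so $M_{uv}$ induces $p'$-groups on $\Gamma(v)$ and on
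$\Gamma(u)$. Then $M_{uv}$ is a $p'$-group, and $[M_v]_p=[V]_p$. Thus $\ell\mid m\mid e$.

The $D$-orbits on the non-zero vectors have a common length, which divides $|V_0|-1$. Their
number divides $|H:D|$. Therefore
\begin{equation}\label{div}
\frac{p^e-1}{p^{e/m}-1}\quad\mbox{divides}\quad\ell!.
\end{equation}
A primitive prime divisor of $p^e-1$ would divide the left side and exceed $e\geq\ell$. By
Zsigmondy's Theorem, $e=2$ or $p^e=2^6$. If $e=2$, then \eqref{div} says that $p+1$
divides~$2$. If $p^e=2^6$, then either $m=\ell=2$ and the left side is $9$, or the left side is
divisible by $7$ while $\ell\leq6$. All of these are impossible.\hfill$\Box$

\section{The full automorphism group}\label{snormal}

In this section $\Gamma$ is a connected graph, and $G\leq A\leq\aut\Gamma$, where $G$ is
$2$-arc-transitive and innately transitive with a non-abelian plinth $M$. The plinth may be
regular. The graph is not bipartite, because it has a perfect vertex-transitive group, and its
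valency $d$ is at least $3$.

\begin{theorem}[Normality Property]\label{normal}
If $A$ is not strongly projective, then one of the following holds.
\begin{enumerate}
\item[(a)] $M$ is normal in $A$.
\item[(b)] $M$ is simple, its normal closure in $A$ is quasisimple, and the local groups of $G$
and $A$ form one of the pairs in Table~\ref{pairs}.
\end{enumerate}
\end{theorem}

Case~(b) is needed: take $\mat{24}<\sy{24}$ acting on the complete graph. The theorem will be
deduced from the following proposition, in which we apply the O'Nan--Scott Theorem to the
action on the cosets of a $2$-arc-transitive subgroup.

\begin{proposition}\label{max}
Let $X$ be $2$-arc-transitive on a connected graph $\Gamma$ and not strongly projective. Let $Y$
be a core-free maximal subgroup of $X$ that is also $2$-arc-transitive. Suppose that $Y$ has a
vertex-transitive normal subgroup $E$ which is either quasisimple or a non-abelian minimal
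normal subgroup of $Y$. Then $X$ is almost simple, $E\leq\soc X$, and $E$ is quasisimple.
\end{proposition}

\begin{proof}
The group $X$ is faithful and primitive on $\Lambda=[X:Y]$. For a $2$-arc $(u,v,w)$ we have
$X=YX_{uvw}$. In particular $X_v$ is transitive on $\Lambda$, and so $Y$ contains no non-trivial
normal subgroup of $X_v$.

Let $P\leq L$ be the local groups of $Y$ and $X$, let $K=X_v^{[1]}$, and let $U$ be as in
Lemma~\ref{common}. Since $U\not\leq Y$, the pair $(P,L)$ appears in Table~\ref{pairs}. Also
$$
|\Lambda|=|L:P|\,|K:K\cap Y|.
$$
We record three arithmetic facts.
\begin{enumerate}
\item[(i)] If $X_{uv}^{[1]}\neq1$, then Theorem~\ref{weiss} and Table~\ref{pairs} force $d=5$.
Then $|X_{uv}|$, and hence $|\Lambda|$, has no prime divisor greater than $3$.
\item[(ii)] In row~7, Lemma~\ref{kernel} shows that $K=1$ or $K\cong\psl32$, and that
$|K\cap Y|$ divides $21$. So $|\Lambda|\in\{8,64,192,448,1344\}$.
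\item[(iii)] If $|\Lambda|=|S|^b$ for a non-abelian simple group $S$, then $b\leq2$ and $\soc L$
is non-abelian.
\end{enumerate}
To see~(iii), note that the cases in (i) and (ii) are excluded, so $|X_v|$ divides $|L|^2$ and
$|Y_v|$ divides $|P|^2$. In row~1 with $d\geq8$, a Jordan prime divides $|\Lambda|$ exactly once
or twice. In the other cases no prime greater than $3$ divides $|L|$ twice, whereas some such
prime divides $|S|$.

Put $N=\soc X$.

\medskip\noindent{\em Step 1. $N$ is non-abelian.}
Otherwise $X$ acts on $\Lambda=N$ by affine maps, and $|L:P|$ is a prime power. In row~1 with
$d\geq8$, this index is divisible by $3$ and by a Jordan prime. For $d=5,6,7$ it is divisible by
$6,6,15$, respectively. So we are in row~6 or~7, $N$ is a $2$-group, and $X_{uv}^{[1]}=1$.

In row~6 we have $U/Z(U)\cong\alt8$ and $|Z(U)|\leq2$. The $U$-orbits on $\Lambda$ have equal
$2$-power length. Since $\alt7$ has no proper subgroup of $2$-power index, each point stabiliser
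in $U$ has image $\alt7$. An element of order $3$ that maps to a $3$-cycle therefore fixes exactly
$5|\Lambda|/8$ points. This is impossible for an affine map in characteristic~$2$.

In row~7, $|\Lambda|$ is $8$ or $64$ by~(ii). If $|\Lambda|=8$, then $|X|\leq|\agl|\leq|X_v|$, which
is absurd. So $|\Lambda|=64$ and $K\cong\psl32$. As $L$ is perfect, $X_v=K\times L^*$ with
$L^*\cong\agl$. The $K$-orbits on $\Lambda$ have length $8$, and an element $t\in K\cap Y$ of order
$7$ fixes one point in each. Thus $N=C_N(t)\oplus[N,t]$, with both summands of order $8$.

The group $L^*$ preserves the fixed set $C_N(t)$ of $t$. Its linear parts act trivially on $[N,t]$,
because $L^*$ is perfect and centralises the irreducible action of $t$. Hence $L^*$ acts as the full
affine group on the first summand and trivially on the second. It therefore contains non-trivial
translations, so $N_v\neq1$. But an abelian normal subgroup is semiregular on vertices, by
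Theorem~\ref{praeger}(a). This completes Step~1.

Write $N=S_1\times\cdots\times S_m$ with $S_i\cong S$ non-abelian and simple.

\medskip\noindent{\em Step 2. $E\leq N$.}
If $X^\Lambda$ has type HS, HC, SD, CD or TW, then $|\Lambda|=|S|^b$ with $b\geq m/2$, and so $m\leq4$
by~(iii). In these cases, and for type AS, $X/N$ is soluble. Since $E$ is perfect, $E\leq N$.

Suppose that the type is PA and $E\not\leq N$. Then $[E,Y\cap N]\leq E\cap N\leq Z(E)$, and so the
perfect group $E$ centralises $Y\cap N$. As $Y\cap S_i\neq1$ for each $i$, the group $E$ normalises
every $S_i$. Being perfect, it induces inner automorphisms on $N$, and hence lies in $N$ after all.

It follows that the type is not TW. Further $N=EN_v$, so $N_v$ is transitive on $\Lambda$. In
particular $N_v\neq1$, and $N_v^{\Gamma(v)}\geq\soc L$.

\medskip\noindent{\em Step 3. The type is not {\rm HS} or {\rm SD}.}
Otherwise $m\geq2$ and $|N_v|\geq|\Lambda|=|S|^{m-1}$. By~(iii), $N_v^{\Gamma(v)}$ is almost simple. Its
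normal subgroups $(S_i)_v^{\Gamma(v)}$ commute with each other, so at most one is non-trivial. Hence
some factor, say $S_1$, is semiregular on vertices.

Comparing orders, $N_v$ projects isomorphically onto $S_2\times\cdots\times S_m$. Its projection to $S_1$
is non-trivial, as $N$ is faithful on vertices, and is therefore onto. So $N_v$ is subdirect in $N$.
Then $X$ is quasiprimitive on vertices of type HS, SD or CD, contrary to Theorem~\ref{praeger}(b).

\medskip\noindent{\em Step 4. The type is not {\rm HC}, {\rm CD} or {\rm PA}.}
Otherwise $X$ acts transitively on a Cartesian decomposition of $\Lambda$ with at least two partitions,
each preserved by $N$. Since $X=NY$ and $Y=EY_v$, the group $Y_v$ is transitive on the partitions. Let
$N_j$ be the stabiliser in $N$ of the block of the $j$-th partition that contains the point $Y$. Each
$N_j$ contains $E$, and so is vertex-transitive. Put $B=(N_1)_v^{\Gamma(v)}$. As $N_v$ is transitive on
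$\Lambda$, we have $N_v=(N_1)_v(N_2)_v$. Thus
\begin{equation}\label{conj}
N_v^{\Gamma(v)}=BB^h\quad\mbox{for some }h\in P.
\end{equation}

We claim that $B$ is $2$-transitive and contains $\soc L$. No group is the product of two conjugate
proper subgroups, so the claim holds if $N_v^{\Gamma(v)}=L$. By Table~\ref{pairs}, two cases remain.

In the first, $L=\agl$ and $N_v^{\Gamma(v)}$ is regular. Then $N_{uv}=1$ by connectivity, so
$|\Lambda|\leq8$. This is impossible for the present types.

In the second, $L=\sy d$ and $N_v^{\Gamma(v)}=\alt d$. Suppose that $B$ lies in a maximal subgroup $B_1$ of
$\alt d$. By~\eqref{conj}, $B_1$ and $B_1^h$ are not conjugate in $\alt d$, and so no odd permutation
normalises $B_1$. Hence $B_1$ is primitive, and either $d\geq8$, or $d=7$ and $B_1\cong\psl32$. Then a
Jordan prime, or the prime $5$, divides $|\alt d|$ but not $|B_1|$. This contradicts~\eqref{conj}, and
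the claim is proved.

Thus $N_1$ is $2$-arc-transitive, and Lemma~\ref{common} gives $U\leq N_1$. Conjugating by $Y_v$, we find
that $U\leq\bigcap_jN_j\leq Y$, a contradiction.

\medskip\noindent{\em Step 5. Conclusion.}
The only remaining type is AS. Suppose that $E$ is not quasisimple. Then Lemma~\ref{fact} applies to each
of the core-free subgroups $X_v\geq X_{uv}\geq X_{uvw}$. So the groups
$X_v^\infty\geq X_{uv}^\infty\geq X_{uvw}^\infty$ are non-trivial, and two consecutive ones are equal.

If $X_v^\infty=X_{uv}^\infty$, then this group is normalised by $X_v$ and by the stabiliser of the edge
$\{u,v\}$. These generate $X$, which contradicts the fact that $X_v$ is core-free. If
$X_{uv}^\infty=X_{uvw}^\infty$, then this group fixes $\Gamma(v)$ pointwise, since $X_{uv}$ is transitive on
$\Gamma(v)\setminus\{u\}$. By symmetry it also fixes $\Gamma(u)$ pointwise. It is then a non-trivial perfect
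subgroup of the nilpotent group $X_{uv}^{[1]}$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{normal}}
If $M$ is not simple, let $E=M$. If $M$ is simple, let $E$ be maximal among the quasisimple subgroups of $A$
that contain $M$ and are normalised by $G$. We show that $E\unlhd A$.

Suppose that $Y=N_A(E)$ is proper in $A$, and note that $G\leq Y$. Choose $X\leq A$ containing $Y$ as a maximal
subgroup. Let $C$ be the core of $Y$ in $X$, and let $F$ be the normal closure of $E$ in $X$, so that $F>E$.

Assume that $E\leq C$. Then $E$ is subnormal in $X$, and so $F$ is a central product of quasisimple groups that
$X$ permutes transitively. The group $Z(F)$ is intransitive, since a transitive abelian group is
self-centralising. By Theorem~\ref{praeger}(a) we may pass to the quotient by $Z(F)$. Now $F=E\times E_1$ is a
minimal normal subgroup of $X$, with $E_1\neq1$. Since $F=EF_v$, the group $F_v$ projects onto $E_1$. Since $X_v$ is
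transitive on the simple factors of $F$, it follows that $F_v$ is subdirect. It is then self-normalising in $F$, and
so $C_X(F)=1$. Hence $X$ is quasiprimitive of type SD or CD, contrary to Theorem~\ref{praeger}(b).

Therefore $E\not\leq C$, so $[E,C]\leq E\cap C\leq Z(E)$. As $E$ is perfect, it centralises $C$. If $C$ were
transitive, then $E$ and $C$ would be regular, each the centraliser of the other. The group $Y/Z(E)$ would then
have type HS or HC on $\Gamma_{Z(E)}$, again contrary to Theorem~\ref{praeger}(b).

So $C$ is intransitive, and Proposition~\ref{max} applies to $X/C$, $Y/C$ and $EC/C$ acting on $\Gamma_C$. It shows
that $EC/C$ is quasisimple, whence $M$ is simple, and that $FC/C$ is simple. The perfect group $F$ centralises $C$, and
so $F$ is quasisimple. As $G$ normalises $F$, this contradicts the maximality of $E$.

Thus $E\unlhd A$. If $M$ is not normal in $A$, then $M$ is simple, and its normal closure is the quasisimple group
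$E>M$. Suppose in this case that the local groups do not appear in Table~\ref{pairs}. By Lemma~\ref{common}, the core
$C_0$ of $G$ in $A$ contains a non-trivial subgroup $U\unlhd A_v$; here we use $A=A_vG$ to see that all conjugates of $U$
lie in $G$. As $C_0$ is not semiregular, it does not centralise $M$, and so it contains $M$. Then $E\leq C_0\leq G$, and $M$
is normal in $E$. This is impossible, and so~(b) holds.\hfill$\Box$

\begin{corollary}
Suppose that $A$ is not strongly projective.
\begin{enumerate}
\item[(a)] The plinth $M$ centralises every intransitive normal subgroup of $A$.
\item[(b)] If $G$ and $A$ are both quasiprimitive, then they have the same O'Nan--Scott type. Unless they are almost
simple, they also have the same socle.
\item[(c)] If $M$ is regular and not simple, then $A\leq M\rtimes\aut M$.
\end{enumerate}
\end{corollary}

\begin{proof}
The normal closure $E$ of $M$ in $A$ is transitive, and is either minimal normal or quasisimple. An intransitive normal
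subgroup therefore meets $E$ inside $Z(E)$, and so centralises the perfect group $E$. This proves~(a). If $A$ is
quasiprimitive, then $Z(E)=1$, and Theorem~\ref{praeger}(b) shows that $E=\soc A$; likewise $M=\soc G$. By the same
theorem, the type is AS if the socle is simple, and otherwise it is TW or PA according as the socle is regular or not.
This gives~(b). Part~(c) is immediate from Theorem~\ref{normal}.
\end{proof}

\noindent{\bf Problem.} Is a non-abelian, non-simple plinth also normal in $A$ when $A$ is strongly projective?

\end{document}
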